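# Unparticle Production in AdS for All Scaling Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the inclusive cross-section for producing massive scalar and fermion unparticles through gauge interactions directly in AdS$_5$. We keep the full off-shell profile of the bulk gauge field, which may be massless or Higgsed. The one-loop result is exact in the energy and the thresholds, and holds for all dimensions $d_s>1$ and $d_f>3/2$. Once the 5D gauge coupling is renormalized, it depends on no ultraviolet or infrared cutoff. Below the gauge continuum it is a manifestly positive sum over final states and turns on with unparticle phase space. The known formula $(2-d_s)\sigma_1$, which becomes negative for $d_s>2$, is shown to be a limit of the difference between the cross-sections of two theories, with dimensions $d_s$ and $4-d_s$. For fermions the corresponding factor is $4-2d_f$, which replaces the quadratic polynomial obtained by minimal gauging.

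## 1 Introduction

Georgi [1] observed that an operator of a conformal field theory (CFT) can be handled much like a particle, with a propagator and a phase space that depend continuously on its scaling dimension. Such unparticles could be produced copiously if they carried gauge charges, in which case their spectrum has to start at a threshold $\mu$ [2, 3]. Cacciapaglia, Marandella and Terning (CMT) showed in Ref. [4] how to obtain this spectrum in anti-de Sitter (AdS) space. A bulk VEV that grows in the infrared (IR) shifts the continuum without breaking it into Kaluza-Klein (KK) resonances. They also argued that bulk gauge interactions amount to minimal gauging of the non-local action for the boundary field. From the loop of that field they found the cross-sections for $q\bar q$ annihilation into scalar [3] and fermion [4] unparticles:

$$
\sigma=(2-d_s)\,\sigma_1\,,\qquad 
\sigma=\left(-\tfrac32 d_f^2+\tfrac{11}{2}d_f-\tfrac{31}{8}\right)\sigma_F\,. \tag{1.1}
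$$

Here $\mu=0$, while $\sigma_1$ and $\sigma_F=4\sigma_1$ are the cross-sections for a massless complex scalar and a massless Dirac fermion.

These formulas leave several questions open. They apply only for $d_s<2$ and $d_f<5/2$, beyond which the boundary action depends on the ultraviolet (UV) cutoff. Liao [5] found that the scalar result does not equal the phase space integral of the squared production amplitude. Moreover, the link to AdS was made with a gauge field that is flat in the extra dimension, whereas the gauge boson in an annihilation is off shell and its profile is not flat. Gapped continua have since been used in many models [6, 7, 8]. In the collider study of Ref. [8], pair production is still treated with the flat profile and an IR regulator brane.

The bulk loop itself has been studied in the absence of a threshold. Its effect on the running of the zero mode coupling is known [9, 10], and so is the self-energy of the photon in exact AdS [11]. The closest work to ours is that of Hung and Shang [12] (see also [13]). They wrote the scalar loop as an integral over pairs of KK masses, with an Appell function as the vertex. Their cut diagram diverges at the AdS horizon, so they extracted only differences between boundary conditions, for a range of dimensions that corresponds here to $3/2<d_s<5/2$.

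In this paper we calculate the cross-section itself, with a threshold, for scalars and fermions of any dimension. The key observation is that, in suitable variables, the squared vertex is an elementary positive measure that does not depend on the momentum. All of the energy dependence then sits in an ordinary 4D loop, which can be continued to timelike momenta without meeting a horizon divergence. Our main results are Eqs. (4.7) and (4.11).

We set up the bulk theory in Section 2 and evaluate the vertex in Section 3. The cross-sections are derived in Section 4, and Section 5 explains what Eq. (1.1) measures. Section 6 works out the threshold behavior and several limits that check the calculation, and we conclude in Section 7. The integrals and the convergence estimates are in three appendices.

## 2 Massive Unparticles and Bulk Gauge Fields

We work in Euclidean signature with the metric

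$$
ds^2=\frac{R^2}{z^2}\left(dx_\mu dx_\mu+dz^2\right),\qquad 0<z<\infty\,, \tag{2.1}
$$

and treat the metric and the VEVs as fixed backgrounds. The matter is minimally coupled to a $U(1)$ field, with $D_\mu=\partial_\mu-iA_\mu$. For a non-abelian group the matter loops below are multiplied by the index of the representation.

Consider first a complex scalar coupled to the VEV $H=\mu^2z^2$ of Ref. [4]. After removing a factor $(z/R)^{3/2}$ from the field, its action for $A_z=0$ is

$$
S=\int d^4x\,dz\;\phi^\dagger\left(-D^2+h_\nu+\mu^2\right)\phi\,,\qquad 
h_\nu=-\partial_z^2+\frac{\nu^2-1/4}{z^2}\,,\qquad \nu=d_s-2\,. \tag{2.2}
$$

We impose $\phi\sim z^{\nu+1/2}$ at the boundary. This is allowed for all $\nu>-1$, and for $\nu<0$ it is the alternative quantization of Ref. [14]. The modes

$$
\langle z|k\rangle_\nu=\sqrt{kz}\,J_\nu(kz)\,,\qquad M^2=\mu^2+k^2\,, \tag{2.3}
$$

are complete and normalized to $\delta(k-k')$. The coefficient of $z^{\nu+1/2}$ has spectral density proportional to $k^{2\nu+1}dk\propto(M^2-\mu^2)^{d_s-2}dM^2$, which is that of a massive unparticle.

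For a fermion unparticle, CMT use two bulk fermions $\Psi_L$ and $\Psi_R$ with bulk masses $\pm c$, mixed by a VEV linear in $z$. We group their Weyl components into the 4D Dirac spinors $(\chi_L,\bar\psi_R)$ and $(\chi_R,-\bar\psi_L)$ and remove a factor $(z/R)^2$. The action becomes

$$
S=\int d^4x\,dz\;\bar\Psi\left(\gamma\cdot D+\mathcal M\right)\Psi\,,\qquad
\mathcal M=\begin{pmatrix}\mu&B^\dagger\\ B&-\mu\end{pmatrix},\qquad 
B=-\partial_z+\frac{\nu+1/2}{z}\,, \tag{2.4}
$$

where now $\nu=-c-1/2=d_f-5/2$. The upper component behaves as $z^{\nu+1/2}$, and again any $\nu>-1$ is allowed. We will need

$$
\mathcal M^2=\mu^2+\mathrm{diag}(h_\nu,h_{\nu+1})\,,\qquad 
B|k\rangle_\nu=k|k\rangle_{\nu+1}\,,\qquad B^\dagger|k\rangle_{\nu+1}=k|k\rangle_\nu\,. \tag{2.5}
$$

The gauge action is

$$
S=\frac{R}{g_5^2}\int d^4x\,\frac{dz}{z}\left(\frac14F_{MN}F_{MN}+\frac{m^2}{2}A_MA_M\right). \tag{2.6}
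$$

For $m=0$ the symmetry is unbroken. For $m>0$ this is the unitary gauge action in the presence of a bulk Higgs VEV proportional to $z$, a soft breaking of the type considered in Ref. [6]. The gauge continuum then starts at $m$. A transverse field of momentum $q$, with $Q^2=q_\mu q_\mu$, extends into the bulk with $A_z=0$ and

$$
A_\mu(q,z)=A_\mu(q)\,V(z)\,,\qquad V(z)=\kappa z\,K_1(\kappa z)\,,\qquad \kappa^2=Q^2+m^2\,. \tag{2.7}
$$

Write the quadratic effective action for the boundary value as $\frac12\int\frac{d^4q}{(2\pi)^4}\,\Sigma(Q^2)\,A_\mu(q)A_\mu(-q)$. Massless quarks on the boundary couple only to the transverse field. To lowest order in their 4D gauge coupling, the inclusive cross-section is

$$
\frac{\sigma}{\sigma_1}=-\frac{48\pi}{s}\,\mathrm{Im}\,\Sigma(-s-i0)\,. \tag{2.8}
$$

The normalization follows because a massless 4D scalar gives $\Sigma=-Q^2\log Q^2/48\pi^2$. At tree level, Eq. (2.6) gives $\Sigma=-(R/2g_5^2)\,\kappa^2\log\kappa^2$ up to a polynomial, so

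$$
\left.\frac{\sigma}{\sigma_1}\right|_{\rm tree}=\mathcal N\left(1-\frac{m^2}{s}\right)\Theta\,,\qquad 
\mathcal N=\frac{24\pi^2R}{g_5^2}\,,\qquad \Theta\equiv\theta(s-m^2)\,. \tag{2.9}
$$

This term describes production of the gauge continuum. The unparticles first enter at one loop, through their determinant evaluated on the solution (2.7). Throughout we take $s>0$ and $s\ne m^2$.

## 3 The Gauge Vertex

The coupling of the gauge boson to two modes is the overlap $\langle k_1|V|k_2\rangle_\nu$. Define

$$
a=\frac{k_1}{\kappa}\,,\qquad b=\frac{k_2}{\kappa}\,,\qquad 
\cosh\eta=\frac{1+a^2+b^2}{2ab}\,,\qquad 
p_\nu(\eta)=e^{-\nu\eta}\,(\nu+\coth\eta)\,. \tag{3.1}
$$

The overlap follows from a classical Bessel integral, as shown in Appendix A:

$$
\langle k_1|V|k_2\rangle_\nu=\frac{p_\nu(\eta)}{2\kappa\,(ab)^{3/2}\sinh^2\eta}\,. \tag{3.2}
$$

We trade $a$ and $b$ for $\eta>0$ and a real variable $y$:

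$$
a=\frac{\cosh(y+\eta/2)}{\sinh\eta}\,,\qquad b=\frac{\cosh(y-\eta/2)}{\sinh\eta}\,. \tag{3.3}
$$

The squared vertex then defines a positive measure with no dependence on $\kappa$:

$$
d\rho_\nu\equiv\langle k_1|V|k_2\rangle_\nu^2\,dk_1dk_2=\frac{p_\nu^2\;dy\,d\eta}{(\cosh2y+\cosh\eta)^2}\,. \tag{3.4}
$$

Fermions also couple to $F_{\mu z}$, through the commutator $[B,V]$. By Eq. (2.5), its matrix element is $k_1\langle k_1|V|k_2\rangle_\nu-k_2\langle k_1|V|k_2\rangle_{\nu+1}$. We square this, multiply by $dk_1dk_2$ and symmetrize in the two modes. The result is $\kappa^2d\tau_\nu$, where

$$
d\tau_\nu=\frac{(a+b)^2(p_\nu-p_{\nu+1})^2+(a-b)^2(p_\nu+p_{\nu+1})^2}{4\,(\cosh2y+\cosh\eta)^2}\;dy\,d\eta\,. \tag{3.5}
$$

For $\nu>-1$ both measures are finite on every region $\eta>\eta_0>0$. Their weights are computed exactly in Appendix B, and for small $\eta_0$ they are

$$
\int_{\eta>\eta_0}d\rho_\nu=\frac{1}{3\eta_0}-\frac{\nu}{2}+O(\eta_0)\,,\qquad 
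\int_{\eta>\eta_0}d\tau_\nu=\frac{1}{6\eta_0}+O(\eta_0)\,. \tag{3.6}
$$

The singularity at $\eta=0$ is the same for all $\nu$. The difference of two such measures is absolutely integrable (Appendix C), and therefore

$$
\int(d\rho_\nu-d\rho_{\nu'})=\frac{\nu'-\nu}{2}\,,\qquad \int(d\tau_\nu-d\tau_{\nu'})=0\,. \tag{3.7}
$$

## 4 Unparticle Production Cross-sections

For the scalar we expand $\mathrm{Tr}\log(-D^2+h_\nu+\mu^2)$ to second order in $-2A\cdot p+A^2$, using a proper time $t>1/\Lambda^2$. We insert the modes (2.3), and in the seagull graph we write $\langle k_1|V^2|k_1\rangle=\int dk_2\,\langle k_1|V|k_2\rangle^2$. The Gaussian integral over the 4D loop momentum gives

$$
\Sigma_\nu=-\frac{1}{8\pi^2}\int_{1/\Lambda^2}^\infty\frac{dt}{t^2}\int d\rho_\nu\;T\!\left[e^{-tX}\right], \tag{4.1}
$$

where

$$
\begin{aligned}
X(\alpha)&=\mu^2+(Q^2+m^2)\left[\alpha a^2+(1-\alpha)b^2\right]+\alpha(1-\alpha)Q^2\,,\\
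T[F]&=\int_0^1F\,d\alpha-\tfrac12F\big|_{\alpha=0}-\tfrac12F\big|_{\alpha=1}\,.
\end{aligned} \tag{4.2}
$$

The integral over the Feynman parameter $\alpha$ comes from the bubble graph, and the endpoint terms come from the seagull.

The 5D theory has a linear divergence. We regulate it by subtracting the loop of a bulk Pauli-Villars field with a large index $\nu_*$, which respects gauge invariance and the AdS isometries. Taking $\Lambda$ large and absorbing a constant into it, we find

$$
\Sigma_\nu-\Sigma_{\nu_*}=-\frac{1}{8\pi^2}\int(d\rho_\nu-d\rho_{\nu_*})\;T\!\left[X\log\frac{X}{\Lambda^2}\right]. \tag{4.3}
$$

Since $T[X]=Q^2/6$, the cutoff appears only in a term proportional to $Q^2\log\Lambda$. This is a boundary kinetic term and has no imaginary part, whatever the value of $d_s$.

The measure in Eq. (4.3) is independent of $Q^2$, and $X$ is a non-negative constant plus a positive multiple of $Q^2$. Appendix C shows that the integral converges absolutely, is analytic off the negative real axis, and can be taken to $Q^2=-s-i0$ under the integral sign. There $\mathrm{Im}(X\log X)=\pi X_-$, with $X_\pm=\max(\pm X,0)$. We define two elementary functions of $a$ and $b$, both evaluated at $Q^2=-s$:

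$$
r=\frac6s\,T[X_-]\,,\qquad \ell=\int_0^1\theta(-X)\,d\alpha\,. \tag{4.4}
$$

The loop contributes $\int(d\rho_\nu-d\rho_{\nu_*})\,r$ to $\sigma/\sigma_1$. To remove the regulator we consider the two energy ranges in turn.

For $s<m^2$ the endpoint values $M_1^2=X(1)$ and $M_2^2=X(0)$ are positive. They are the physical masses of the two modes. Both $r$ and $\ell$ vanish unless $M_1+M_2<\sqrt s$, and in that region

$$
\ell=\sqrt{\left(1-\frac{(M_1+M_2)^2}{s}\right)\left(1-\frac{(M_1-M_2)^2}{s}\right)}\,,\qquad r=\ell^3\,. \tag{4.5}
$$

Thus $r$ is the usual cross-section for two scalars of unequal mass, in units of $\sigma_1$. On its support $a$ and $b$ are smaller than $\sqrt{s/(m^2-s)}$.

For $s>m^2$ we use $X_-=X_+-X$ to write $r=1+(6/s)\,T[X_+]$. The function $X_+$ is convex in $\alpha$ and at most $\mu^2$, so

$$
0\le 1-r\le 6\mu^2/s\,. \tag{4.6}
$$

Convexity also shows that $r=\ell=1$ unless $X$ is positive at an endpoint, which requires $\min(a,b)<\mu/\sqrt{s-m^2}$.

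Equation (3.3) implies $\sinh\eta\ge1/\min(a,b)$. In both energy ranges, then, $r-\Theta$ and $\ell-\Theta$ are bounded and vanish below some $\eta_0>0$. Their integrals converge for each field separately. By Eqs. (B.3) and (B.5), the regulator's share of these integrals tends to zero as $\nu_*\to\infty$.

What remains is $\Theta$ times the total weight, which by Eq. (3.7) is $(\nu_*-\nu)/2$. The term $\nu_*\Theta/2$ is just what a shift of $\mathcal N$ at fixed $\mathcal Nm^2$ produces in Eq. (2.9). It is the linear divergence of $1/g_5^2$ at fixed Higgs VEV, and we absorb it into the coupling. The cross-section through one loop, for every $d_s>1$, is therefore

$$
\boxed{\;\frac{\sigma}{\sigma_1}=\left[\mathcal N\left(1-\frac{m^2}{s}\right)+\frac{2-d_s}{2}\right]\Theta+\int d\rho_\nu\,(r-\Theta)\,,\qquad \nu=d_s-2\,.\;} \tag{4.7}
$$

Below the gauge continuum this reduces to $\int d\rho_\nu\,\ell^3$. That is the squared production amplitude integrated over the masses and momenta of the pair. It is finite and non-negative, contains no trace of the regulator, and obeys the optical theorem.

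Above the gauge continuum, the loop is a correction to the large tree level term and may have either sign. The seagull contributes here because the profile is complex. Equation (4.6) gives the bound

$$
\frac{\sigma}{\sigma_1}\le\mathcal N\left(1-\frac{m^2}{s}\right)+\frac{2-d_s}{2}\qquad(s>m^2)\,, \tag{4.8}
$$

which is saturated at $\mu=0$. In neither range does anything singular happen at $d_s=2$.

### 4.1 Fermion unparticle cross-section

Let $\mathcal D=\gamma\cdot D+\mathcal M$. Since $\gamma_5\mathcal D\gamma_5=\mathcal D^\dagger$, the effective action is $-\frac12\mathrm{Tr}\log\mathcal D^\dagger\mathcal D$, where

$$
\mathcal D^\dagger\mathcal D=-D^2+\mathcal M^2+\frac i4[\gamma_\mu,\gamma_\nu]F_{\mu\nu}-i\gamma_\mu[\mathcal M,A_\mu]\,. \tag{4.9}
$$

The first two terms describe four scalars of index $\nu$ and four of index $\nu+1$. The last two are traceless and orthogonal under the spinor trace, so at second order each contributes only through its own square. These squares carry the weights $4Q^2(d\rho_\nu+d\rho_{\nu+1})$ and $8\kappa^2d\tau_\nu$, respectively. With the Pauli-Villars subtraction understood, we obtain

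$$
\Sigma^{F}_\nu=-2\left(\Sigma_\nu+\Sigma_{\nu+1}\right)-\frac{1}{8\pi^2}\int\left[Q^2(d\rho_\nu+d\rho_{\nu+1})+2\kappa^2d\tau_\nu\right]\int_0^1d\alpha\,\log\frac{X}{\Lambda^2}\,. \tag{4.10}
$$

The second identity in Eq. (3.7) removes the term $\kappa^2\log\Lambda$. No boundary mass for the gauge field is generated, as gauge invariance requires.

The continuation proceeds as before, with $\mathrm{Im}\log X=-\pi\theta(-X)$. The total weight of the subtracted $\rho$ measures is now $\nu_*-\nu=(\nu_*+\frac12)+(2-d_f)$. The first term is the bulk mass of the regulator and is absorbed into $1/g_5^2$. For every $d_f>3/2$, with $\nu=d_f-5/2$, we find

$$
\boxed{\;\begin{aligned}
\frac{\sigma}{\sigma_F}={}&\left[\frac{\mathcal N}{4}\left(1-\frac{m^2}{s}\right)+2-d_f\right]\Theta+\int(d\rho_\nu+d\rho_{\nu+1})\left(\frac{3\ell-r}{2}-\Theta\right)\\
&+3\left(1-\frac{m^2}{s}\right)\int d\tau_\nu\,(\ell-\Theta)\,.
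\end{aligned}\;} \tag{4.11}
$$

For $s<m^2$ the last term is negative, but the sum is not. To see this, use the eigenstates of $\mathcal M$, whose masses $M_i$ can have either sign. In this basis $\langle1|[\mathcal M,V]|2\rangle=(M_1-M_2)\langle1|V|2\rangle$, and Eq. (4.11) becomes

$$
\frac{\sigma}{\sigma_F}=\sum_{1,2}|\langle1|V|2\rangle|^2\;\ell\left[1-\frac{(M_1-M_2)^2}{s}\right]\left[1+\frac{(M_1+M_2)^2}{2s}\right]. \tag{4.12}
$$

The sum stands for an integral over both momenta and a sum over signs, restricted to $|M_1|+|M_2|<\sqrt s$. Each term is the non-negative rate for producing two Dirac fermions of unequal mass.

## 5 Bulk Loops and Boundary Loops

We can now identify the quantity computed in Eq. (1.1). The gauge profile becomes flat when $\kappa\to0$, that is, when $m^2$ decreases to $s$. Take $s>4\mu^2$ and let $\beta=\sqrt{1-4\mu^2/s}$. At each fixed $a$ and $b$ we have $\ell\to\beta$ and $r\to\beta^3$. Since $d\rho_\nu$ has infinite weight, Fatou's lemma shows that the scalar cross-section diverges. Physically, a flat gauge field creates pairs everywhere along an infinite extra dimension.

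The difference between two theories remains finite. The measure $d\rho_\nu-d\rho_{-\nu}$ is absolutely integrable with total weight $-\nu$, and $0\le r\le1$. Dominated convergence gives

$$
\lim_{\kappa\to0}\left[\sigma(d_s)-\sigma(4-d_s)\right]=(2-d_s)\,\beta^3\,\sigma_1\,,\qquad 1<d_s<3\,. \tag{5.1}
$$

This is the result of Ref. [3], including its mass dependence. The dimensions $d_s$ and $4-d_s$ belong to the two boundary conditions of the same bulk field. Equation (5.1) thus agrees with the known fact that the determinant of the boundary field is the ratio of two bulk determinants [15].

The change of sign at $d_s=2$ only reflects the interchange of the two terms in Eq. (5.1). There is also no reason for such a difference to equal a phase space integral, which accounts for the mismatch found in Ref. [5].

The same argument applies to Eq. (4.11). The $\tau$ term drops out of the difference because it is multiplied by $\kappa^2$, and we find

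$$
\lim_{\kappa\to0}\left[\sigma(d_f)-\sigma(4-d_f)\right]=(4-2d_f)\,\frac{\beta(3-\beta^2)}{2}\,\sigma_F\,,\qquad \frac32<d_f<\frac52\,. \tag{5.2}
$$

This agrees with Eq. (1.1) only in the free limit $d_f\to3/2$. At $d_f=2$, for example, Eq. (5.2) vanishes, while the polynomial equals $9/8$.

Equation (5.2) can be checked independently. In a $z$-independent gauge background, $\gamma\cdot D$ commutes with $\mathcal M$. The propagator of the boundary fermion is then proportional to

$$
\int_0^\infty dk\;k^{2\nu+1}\,\frac{\mu-\gamma\cdot D}{k^2+\mu^2-(\gamma\cdot D)^2}\;\propto\;(\mu-\gamma\cdot D)\left[\mu^2-(\gamma\cdot D)^2\right]^{d_f-5/2}. \tag{5.3}
$$

The operators $\mu\pm\gamma\cdot D$ have equal determinants. The inverse of Eq. (5.3) therefore has the determinant of a particle raised to the power $1+2(3/2-d_f)=4-2d_f$, as required.

The vertices of Ref. [4] correspond to having $D^2$ in the bracket, with symmetric ordering. They omit the magnetic coupling contained in $(\gamma\cdot D)^2$. For fermions, then, bulk gauge interactions differ from that minimal gauging even when the profile is flat.

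## 6 Thresholds and Limits

For $a\to0$ we have $e^{-\eta}\simeq ab/(1+b^2)$, and the measure becomes

$$
d\rho_\nu\simeq4(1+\nu)^2\,\frac{(ab)^{2\nu+1}}{(1+b^2)^{2\nu+4}}\;da\,db\,. \tag{6.1}
$$

Suppose $m>2\mu>0$. Close to the pair threshold both $a$ and $b$ are small, and

$$
d\rho_\nu\simeq\frac{(1+\nu)^2}{\kappa^{4\nu+4}}\,(M_1^2-\mu^2)^\nu(M_2^2-\mu^2)^\nu\,dM_1^2\,dM_2^2\,. \tag{6.2}
$$

This is the phase space of two massive unparticles. In the same region $\ell^2\simeq\beta^2-2(k_1^2+k_2^2)/s$. For fermions, the contributions of $d\rho_{\nu+1}$, $d\tau_\nu$ and $r$ are of higher order in $\beta$. What remains is a Dirichlet integral, which gives, as $\beta\to0$,

$$
\begin{aligned}
\frac{\sigma}{\sigma_1}&\simeq\frac{\Gamma(5/2)\,\Gamma(d_s)^2}{\Gamma(2d_s+1/2)}\left(\frac{2\mu^2}{m^2-4\mu^2}\right)^{2d_s-2}\beta^{\,4d_s-1}\,,\\
\frac{\sigma}{\sigma_F}&\simeq\frac{\Gamma(5/2)\,\Gamma(d_f-1/2)^2}{\Gamma(2d_f-3/2)}\left(\frac{2\mu^2}{m^2-4\mu^2}\right)^{2d_f-3}\beta^{\,4d_f-5}\,.
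\end{aligned} \tag{6.3}
$$

These reduce to $\beta^3$ and $3\beta/2$ for free particles. In general the threshold exponent measures the scaling dimension. Equation (5.1) misses this effect, since it has the particle exponent for every $d_s$.

The particle limit can also be taken at any energy. As $\nu\to-1$, Eq. (6.1) concentrates a unit weight at $a=b=0$. The rest of the measure tends to $d\rho_1$, because $p_{-1}=p_1$. Hence

$$
\sigma(d_s\to1)=\beta^3\,\theta(s-4\mu^2)\,\sigma_1+\sigma(d_s=3)\,. \tag{6.4}
$$

We recover a free particle, together with the continuum of dimension three that splits off from it at the unitarity bound.

Now take the unbroken theory, $m=0$, and let $\xi=\mu^2/s$. At high energy the endpoint terms dominate $1-r$, so the last term of Eq. (4.7) is $-6\int d\rho_\nu\,(\xi-a^2)_+$ to leading order. Using Eq. (6.1),

$$
\frac{\sigma}{\sigma_1}=\mathcal N+\frac{2-d_s}{2}-\frac{6\,\Gamma(d_s)^2}{\Gamma(2d_s)}\left(\frac{\mu^2}{s}\right)^{d_s}+\dots \tag{6.5}
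$$

The constant $(2-d_s)/2$ is half of the coefficient in Eq. (1.1). It is the one-loop correction to the CFT beta function, and it agrees with the values found in Ref. [9] for massless, light and heavy bulk scalars. At $d_s=1$ the power correction agrees with $\beta^3=1-6\xi+\dots$.

The opposite limit, $\xi\gg1$, tests 5D Lorentz invariance, which is not manifest in our formulas. The integrals are dominated by $a\sim\sqrt\xi$ at fixed $x=a-b$. There Eqs. (3.2), (3.5) and (4.4) give

$$
\begin{gathered}
d\rho_\nu\simeq\frac{da\,dx}{4(1+x^2)^3}\,,\qquad d\tau_\nu\simeq x^2d\rho_\nu\,,\\
\int da\,(1-\ell)\simeq\sqrt\xi\,,\qquad \int da\,(1-r)\simeq(1+x^2)\sqrt\xi\,.
\end{gathered} \tag{6.6}
$$

The loop contributions are then

$$
\frac{\delta\sigma}{\sigma_1}\simeq-\frac{\pi}{8}\sqrt\xi\,,\qquad 
\frac{\delta\sigma}{\sigma_F}\simeq-\left(\frac{9\pi}{32}-\frac{\pi}{8}+\frac{3\pi}{32}\right)\sqrt\xi=-\frac{\pi}{4}\sqrt\xi\,. \tag{6.7}
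$$

In this limit the matter can instead be integrated out as in flat 5D space. A scalar of mass $\mu$ generates the term $-(\mu/48\pi^2)\,\frac14F_{MN}^2$, and two Dirac fermions generate eight times as much. Since $\int dz\,(Q^2V^2+V'^2)=\pi^2Q/8$, the scalar gives $\Sigma=-\mu Q/384$. Inserting this in Eq. (2.8) reproduces both coefficients of Eq. (6.7).

## 7 Conclusions

We have obtained the one-loop cross-sections for producing massive scalar and fermion unparticles through a dynamical gauge field in AdS$_5$. They are given by convergent double integrals of elementary functions, Eqs. (4.7) and (4.11), for all dimensions above the unitarity bounds. The restrictions $d_s<2$ and $d_f<5/2$ belong to the boundary action and do not apply to the production rate.

The loop of the boundary field measures the difference between two quantizations of the bulk field. This explains its change of sign and its conflict with the optical theorem. For fermions, AdS gives the factor $4-2d_f$ for this difference.

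Our formulas are fixed order results for minimally coupled matter in a fixed background. They should not be used where the loop competes with the tree level term in $\Sigma$. This happens for dimensions of order $\mathcal N$, and close to $s=m^2$, where the profile reaches far into the bulk. For $m=0$ the latter region is $\sqrt s\lesssim\mu/\mathcal N$.

We have not treated gluon fusion, nor the dilaton background that Ref. [4] uses to give a threshold to an unbroken gauge field. In that background the timelike profile grows with $z$ below the threshold. The overlap integrals then do not exist, and a different treatment is needed.

## A Appendix: the overlap integral

We use the representation $K_0(\kappa z)=\frac12\int_0^\infty\frac{dt}{t}\,e^{-\kappa^2t-z^2/4t}$ together with Weber's integral [16], valid for $\nu>-1$:

$$
\int_0^\infty z\,dz\;e^{-z^2/4t}J_\nu(k_1z)J_\nu(k_2z)=2t\,e^{-t(k_1^2+k_2^2)}\,I_\nu(2tk_1k_2)\,. \tag{A.1}
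$$

The Laplace transform $\int_0^\infty dx\,e^{-x\cosh\eta}I_\nu(x)=e^{-\nu\eta}/\sinh\eta$ then gives

$$
\int_0^\infty z\,dz\;K_0(\kappa z)J_\nu(k_1z)J_\nu(k_2z)=\frac{e^{-\nu\eta}}{2k_1k_2\sinh\eta}\,. \tag{A.2}
$$

Now $V=-\kappa\,\partial_\kappa K_0(\kappa z)$, and $\kappa\,\partial_\kappa\cosh\eta=1/ab$ at fixed $k_1,k_2$. Differentiating Eq. (A.2) and multiplying by $\sqrt{k_1k_2}$ yields Eq. (3.2).

Equation (3.3) is equivalent to

$$
a+b=\frac{\cosh y}{\sinh(\eta/2)}\,,\qquad a-b=\frac{\sinh y}{\cosh(\eta/2)}\,. \tag{A.3}
$$

Given $a,b>0$, Eq. (3.1) fixes $\eta$ and then $a-b$ fixes $y$, so the map is one to one and onto. One finds $da\,db=ab\,dy\,d\eta$ and $2ab\sinh^2\eta=\cosh2y+\cosh\eta$. Equation (3.4) follows.

## B Appendix: weights of the measures

Let $C=\coth\eta$. For any function $w(\eta)$, direct differentiation gives

$$
p_\nu^2\,w=-\frac{d}{d\eta}\left\{e^{-2\nu\eta}\left[\left(\frac\nu2+C\right)w+\frac{w'}{4}\right]\right\}+\frac{e^{-2\nu\eta}}{4}\left(w''+4Cw'+4w\right). \tag{B.1}
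$$

Differentiating $\int dy\,(\cosh2y+\cosh\eta)^{-1}=\eta/\sinh\eta$ with respect to $\eta$, we find that the $y$ integral of $d\rho_\nu$ is $p_\nu^2\,u\,d\eta$, where

$$
u=\frac{\eta\coth\eta-1}{\sinh^2\eta}\,,\qquad u''+4Cu'+4u=0\,. \tag{B.2}
$$

Thus $p_\nu^2u$ is a total derivative. For $\nu>-1$ there is no contribution from infinity, and

$$
\int_{\eta>\eta_0}d\rho_\nu=e^{-2\nu\eta}\left[\left(\frac\nu2+C\right)u+\frac{u'}{4}\right]_{\eta=\eta_0}. \tag{B.3}
$$

Expanding with $u=1/3+O(\eta^2)$ gives the first half of Eq. (3.6).

For $d\tau_\nu$, note that the $y$ integrals of $a^2$ and $ab$ against $(\cosh2y+\cosh\eta)^{-2}$ are $1/(2\sinh^2\eta)$ and $\eta/(2\sinh^3\eta)$. With $n=\nu+1/2$, the density in $\eta$ is

$$
\frac{p_\nu^2+p_{\nu+1}^2}{2\sinh^2\eta}-\frac{\eta\,p_\nu p_{\nu+1}}{\sinh^3\eta}
=p_n^2\,v-\frac{e^{-2n\eta}}{4}\,v+\frac12\frac{d}{d\eta}\frac{e^{-2n\eta}}{\sinh\eta}\,, \tag{B.4}
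$$

where $v=(\sinh\eta\cosh\eta-\eta)/\sinh^3\eta$. This function obeys $v'\sinh\eta+3v\cosh\eta=2$, and hence $v''+4Cv'+4v=v$. By Eq. (B.1), the density is again a total derivative:

$$
\int_{\eta>\eta_0}d\tau_\nu=e^{-2n\eta}\left[\left(\frac n2+C\right)v+\frac{v'}{4}-\frac{1}{2\sinh\eta}\right]_{\eta=\eta_0}. \tag{B.5}
$$

Expanding with $v=2/3+O(\eta^2)$ gives the second half of Eq. (3.6). At fixed $\eta_0$, both (B.3) and (B.5) vanish exponentially as $\nu\to\infty$.

## C Appendix: convergence and analytic continuation

Define $L=\log(2+a+b)$ and

$$
W=1+(a-b)^2=\frac{\cosh2y+\cosh\eta}{1+\cosh\eta}\,. \tag{C.1}
$$

We first show that $WL$ is integrable against $|d\rho_\nu-d\rho_{\nu'}|$, and $L$ against $|d\tau_\nu-d\tau_{\nu'}|$, for all $\nu,\nu'>-1$.

At small $\eta$,

$$
p_\nu=\frac1\eta+\left(\frac13-\frac{\nu^2}{2}\right)\eta+O(\eta^2)\,, \tag{C.2}
$$

so $p_\nu^2-p_{\nu'}^2$ is bounded. By Eq. (A.3), the numerators of $d\tau_\nu$ and $d\tau_{\nu'}$ differ by $O(\cosh^2y)$. In both cases the $y$ integral converges exponentially, uniformly in $\eta$.

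At large $\eta$, the $y$ integrals of $W\,d\rho_\nu$ and $d\tau_\nu$ are $O(\eta\,e^{-2(1+\nu)\eta})$. The factor $L$ is at most a constant times $1+|y|+|\log\eta|$ and does not affect either estimate.

Next, let $Q^2$ range over a compact set in the cut plane, including the edges of the cut, that avoids $0$ and $-m^2$. Uniformly on this set,

$$
\big|T[X\log X]\big|\le\text{const}\times WL\,,\qquad \int_0^1|\log X|\,d\alpha\le\text{const}\times L\,. \tag{C.3}
$$

The second bound holds because $X$ is quadratic in $\alpha$, with leading coefficient $-Q^2\neq0$ and other coefficients of order $1+a^2+b^2$.

For the first bound, suppose that $a$ and $b$ are large and within a factor of two of each other. Then $|X|$ is of order $a^2$, while $\partial_\alpha X=O(1+a|a-b|)$ and $\partial_\alpha^2X=O(1)$. The bound follows from the identity

$$
T[F]=-\frac12\int_0^1\alpha(1-\alpha)\,\partial_\alpha^2F\;d\alpha\,. \tag{C.4}
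$$

Everywhere else, $1+a^2+b^2$ is at most a constant times $W$, and each term of $T[X\log X]$ obeys the bound separately.

For $Q^2>0$, the terms dropped in passing from Eq. (4.1) to Eq. (4.3) obey the same estimates uniformly in large $\Lambda$, and they vanish pointwise as $\Lambda\to\infty$. Dominated convergence therefore justifies that step and its fermionic counterpart. It also shows that Eqs. (4.3) and (4.10) are analytic in the cut plane, and that their boundary values may be taken under the integral sign.
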